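\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\title{A Short Proof of the Low Density Formula\\ for the BCS Energy Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Lauritsen's formula
\[
  \Xi = \mu \left(8e^{-2} + o(1)\right) \exp\left(\frac{\pi}{2\sqrt{\mu}\,a}\right),
  \qquad \mu \to 0,
\]
for the energy gap of BCS theory in terms of the scattering length $a<0$.
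The gap equation is tested against two functions: the high momentum part of its own
solution, and the zero energy scattering solution. What remains is a one-dimensional
integral. No spectral perturbation theory is needed, and the smallness assumption on
$\norm{V}_{L^{3/2}}$ is relaxed to the absence of bound states and zero energy resonances.
\end{abstract}

\section{Introduction and Main Result}

In BCS theory \cite{bcs}, pairing in a Fermi gas at zero temperature is governed by the gap equation
\[
  \Delta(p) = -\frac{1}{(2\pi)^{3/2}} \int_{\R^3} \hat V(p-q) \frac{\Delta(q)}{E(q)} \ud q,
  \qquad E(p) = \sqrt{(p^2-\mu)^2 + |\Delta(p)|^2}.
\]
Here $\mu>0$ is the chemical potential, $2V$ is the real-valued pair interaction, and
$\hat V(p) = (2\pi)^{-3/2}\int V(x) e^{-ipx}\ud x$. Our subject is the behaviour of the energy gap
\[
  \Xi = \inf_{p} E(p)
\]
at low density, that is, for $\mu\to0$ with $V$ fixed.

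Hainzl and Seiringer determined the energy gap at weak coupling \cite{HSgap} and the critical
temperature at low density \cite{HSscat}. The low density formula for $\Xi$, long familiar to
physicists \cite{leggett}, was proved by Lauritsen \cite{lauritsen}, who extended the method of
\cite{HSscat}. We know of no other proof. The later work on high density \cite{HL} and on low
dimensions \cite{HLR} follows the same general scheme. The formula involves the following quantity.

\begin{defn}[{\cite[Definition 2]{HSscat}}]\label{def.a}
For real $V\in L^1(\R^3)\cap L^{3/2}(\R^3)$ put $V^{1/2} = \sgn(V)|V|^{1/2}$ and
$B = V^{1/2}p^{-2}|V|^{1/2}$. If $1+B$ is invertible on $L^2(\R^3)$, the number
\[
  a = \frac{1}{4\pi}\left\langle |V|^{1/2} \,\middle|\, (1+B)^{-1} V^{1/2}\right\rangle
\]
is called the scattering length of $2V$.
\end{defn}

\begin{thm}\label{thm.main}
Suppose that $V$ is radial, with $(1+|x|)V \in L^1(\R^3)\cap L^{3/2}(\R^3)$, $\hat V\le 0$ and
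$\hat V(0)<0$. Suppose also that
\begin{equation}\label{eq.stable}
  p^2 + \lambda V \geq 0 \qquad \text{for some } \lambda>1,
\end{equation}
which is the case whenever $\norm{V}_{L^{3/2}}<S_3$, and that $a<0$. Then
\[
  \lim_{\mu\to0}\left(\log\frac{\mu}{\Xi} + \frac{\pi}{2\sqrt{\mu}\,a}\right) = 2-\log 8 .
\]
\end{thm}

\noindent
By $S_3$ we denote the sharp constant in the Sobolev inequality
$S_3\norm{u}_{L^6}^2\le\norm{\nabla u}_{L^2}^2$ \cite[Theorem 8.3]{LL}.
If $\norm{V}_{L^{3/2}}<S_3$, then this inequality and H\"older's give \eqref{eq.stable} with
$\lambda = S_3/\norm{V}_{L^{3/2}}$. That case of Theorem~\ref{thm.main} is the main theorem of
\cite{lauritsen}.

Condition \eqref{eq.stable} is equivalent to the spectrum of $B$ lying in $(-1,\infty)$, so in
particular $a$ is defined. Indeed, $B$ is the product of the bounded operators $V^{1/2}|p|^{-1}$ and
$|p|^{-1}|V|^{1/2}$. It therefore has the same non-zero spectrum as the self-adjoint operator
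$|p|^{-1}V|p|^{-1}$, and \eqref{eq.stable} says that the latter is at least $-1/\lambda$.
For real $V$ with this spectral property, with $(1+|x|)V\in L^1\cap L^{3/2}$ and with $a<0$, the
critical temperature is
\[
  T_c = \mu\left(\frac{8}{\pi}e^{\gamma-2}+o(1)\right)\exp\left(\frac{\pi}{2\sqrt\mu\,a}\right)
\]
by \cite[Theorem 1]{HSscat}, where $\gamma$ is Euler's constant. Hence the universal ratio obtained
in \cite{lauritsen} does not require the bound on $\norm{V}_{L^{3/2}}$ either.

\begin{cor}
For $V$ as in Theorem~\ref{thm.main} we have $\Xi/T_c\to\pi e^{-\gamma}$ as $\mu\to0$.
\end{cor}

\noindent
The proof in \cite{lauritsen} first derives $\Delta=O(\mu^{3/4})$ from an energy estimate, and
improves this to $o(\mu)$ on the Fermi sphere by a spectral argument by contradiction. It then writes
$V^{1/2}E^{-1}|V|^{1/2}$ as the sum of $B$, a rank one operator and a remainder, proves successively
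sharper bounds on the remainder, and expands a resolvent to second order. We need none of these
steps. A single inequality gives $\Delta=O(\mu^{3/2})$, and an exact scalar identity takes the place
of the perturbation theory.

Several ingredients have precedents. Controlling the high momenta of the pair wave function by the
low ones, and using the sign of $\hat V$ to bound $\Delta$ from below, are ideas from
\cite[Propositions 5 and 7]{lauritsen}. There the cut is made at a fixed momentum, whereas we make it
at a multiple of $\sqrt\mu$, which is what produces the bound $O(\mu^{3/2})$. Trading $V$ for the
scattering amplitude in the gap equation is the classical physics argument \cite{GMB,leggett}, and
our identity is an exact form of it. For potentials whose range tends to zero, the resulting equation
was derived rigorously in \cite{BHS}. The function $(1+B)^{-1}V^{1/2}$ also occurs in
\cite{HSscat,lauritsen}, in an error term. The last integral is a variant of the one in
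\cite[Lemma 1]{HSgap}.

It remains to say which solution of the gap equation defines $\Xi$. As in \cite{lauritsen}, it is the
one given by the minimiser of the BCS functional
\[
  \mathcal F(\alpha) = \frac12\int|p^2-\mu|\left(1-\sqrt{1-4|\hat\alpha(p)|^2}\right)\ud p
     + \int V(x)|\alpha(x)|^2\ud x
\]
over $\alpha\in H^1(\R^3)$ with $|\hat\alpha|\le\frac12$. We quote the following from \cite{HHSS} and
\cite[Section III.B and Lemma 2]{HSgap}. If $\mu>0$ and $V\in L^1\cap L^{3/2}$ is radial with
$\hat V\le0$ and $\hat V(0)<0$, then $\mathcal F$ has a minimiser $\alpha$, unique up to a constant
phase. For a suitable choice of phase, $\alpha$ and the gap function $\Delta$ satisfy
\begin{equation}\label{eq.gap}
  \alpha\in H^1 \text{ is radial}, \qquad 0<\hat\alpha\le\tfrac12, \qquad
  \Delta = -2\,\widehat{V\alpha} = 2E\hat\alpha .
\end{equation}
The last equality is the gap equation. We use nothing about $\alpha$ beyond \eqref{eq.gap}.

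\section{Proof}

The proof rests on the identity
\begin{equation}\label{eq.identity}
  -\frac{1}{4\pi a} = \frac{1}{(2\pi)^3}\int g(p)\left(\frac{1}{E(p)}-\frac{1}{p^2}\right)\ud p,
\end{equation}
in which $g$ is bounded and $g(p)=1+o(|p|)$ as $p\to0$, uniformly in $\mu$. We first show that
$\Delta$ is small and almost constant near the origin. We then derive \eqref{eq.identity}, and
finally we evaluate its right-hand side.

Throughout, $\mu$ is sufficiently small and $C$ denotes constants that depend only on $V$. All
functions on $\R^3$ below are real and radial, and hence so are their Fourier transforms. Let
$\dot H^1\subset L^6$ be the completion of $H^1$ in the norm $\norm{\nabla u}_{L^2}$. The dual form
of Sobolev's inequality reads $\int|\hat h|^2p^{-2}\ud p\le C\norm{h}_{L^{6/5}}^2$. Thus $p^{-2}$
maps $L^{6/5}$ into $\dot H^1$, and Parseval's formula $\int hu=\int\hat h\hat u$ extends by
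continuity to $h\in L^{6/5}$ and $u\in\dot H^1$, with absolutely convergent integrals. Note that $V$,
$|x|V$ and $V\alpha$ belong to $L^1\cap L^{6/5}$ by H\"older's inequality.

We measure errors by the bounded, non-decreasing function
\[
  \omega(r) = \norm{\min\{1,r^2x^2\}\,V}_{L^1} + \norm{\min\{1,r^2x^2\}\,V}_{L^{6/5}} .
\]
The quotient $\min\{1,r^2x^2\}/r$ is at most $|x|$ and tends to zero with $r$. By dominated
convergence,
\begin{equation}\label{eq.omega}
  \omega(r)=o(r) \qquad\text{as } r\to0 .
\end{equation}
Suppose that $u=u_1+u_2$ is radial, with $\norm{u_1}_{L^\infty}+\norm{u_2}_{L^6}\le M$. Since $Vu$ is
even, we may replace $e^{-ipx}$ by $\cos(px)$ in its Fourier transform. As
$1-\cos t\le2\min\{1,t^2\}$, H\"older's inequality gives
\begin{equation}\label{eq.flat}
  \bigl|\widehat{Vu}(p)\bigr|\le CM, \qquad
  \bigl|\widehat{Vu}(p)-\widehat{Vu}(0)\bigr|\le M\omega(|p|).
\end{equation}
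From now on we write $\delta=\Delta(0)$.

\begin{prop}\label{prop.delta}
We have $\delta>0$ and, for all $p\in\R^3$,
\[
  |\Delta(p)|\le C\mu^{3/2}, \qquad \left|\frac{\Delta(p)}{\delta}-1\right|\le C\omega(|p|).
\]
\end{prop}

\begin{proof}
Fix $K$ so large that $\kappa=1-\frac1K-\frac1\lambda>0$. Write $\alpha=\alpha_1+\alpha_2$ with
$\hat\alpha_1=\hat\alpha\,1_{\{p^2\le K\mu\}}$, and let $N=\int\hat\alpha_1$. From
$0<\hat\alpha\le\frac12$ we get
\[
  0<N\le C\mu^{3/2}, \qquad \norm{\alpha_1}_{L^\infty}\le N .
\]
On the support of $\hat\alpha_2$ we have $E\ge p^2-\mu\ge(\kappa+\frac1\lambda)p^2$. Multiply the gap
equation $E\hat\alpha+\widehat{V\alpha}=0$ by $\hat\alpha_2$ and integrate. By \eqref{eq.stable} and
the inequalities of Sobolev and H\"older,
\[
  0=\int E\hat\alpha_2^2+\int V\alpha_2^2+\int V\alpha_1\alpha_2
  \ \ge\ \kappa S_3\norm{\alpha_2}_{L^6}^2-N\norm{V}_{L^{6/5}}\norm{\alpha_2}_{L^6}.
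\]
Hence $\norm{\alpha_2}_{L^6}\le CN$. Applying \eqref{eq.flat} to $u=\alpha$, we find
\[
  |\Delta(p)|\le CN, \qquad |\Delta(p)-\delta|\le CN\omega(|p|).
\]
It remains to see that $N\le C\delta$. We have $\hat V\le0$ everywhere, and by continuity
$\hat V(p)\le\frac12\hat V(0)$ for $p^2\le K\mu$ once $\mu$ is small. Therefore
\[
  \delta=-\frac{2}{(2\pi)^{3/2}}\int\hat V\hat\alpha\ \ge\ \frac{|\hat V(0)|}{(2\pi)^{3/2}}\,N .
  \qedhere
\]
\end{proof}

\noindent
Next we bring in the zero energy scattering solution, which is the function $1-\psi$ below.

\begin{prop}\label{prop.identity}
The identity \eqref{eq.identity} holds with a radial function $g$ such that
$|g(p)-1|\le C\omega(|p|)$ for all $p\in\R^3$.
\end{prop}

\begin{proof}
Let $f=(1+B)^{-1}V^{1/2}\in L^2$. This function is real and radial, because $B$ commutes with complex
conjugation and with rotations. Since $|V|^{1/2}\in L^2\cap L^3$, we may define
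\[
  \rho=|V|^{1/2}f\in L^1\cap L^{6/5}, \qquad \psi=p^{-2}\rho\in\dot H^1 .
\]
Definition~\ref{def.a} says that $\hat\rho(0)=(2\pi)^{-3/2}\,4\pi a\neq0$. Multiplying the equation
$(1+B)f=V^{1/2}$ by $|V|^{1/2}$ gives $V=\rho+V\psi$. We integrate this against $\alpha$ and use
Parseval's formula and \eqref{eq.gap}:
\begin{align*}
  -\frac{(2\pi)^{3/2}}{2}\,\delta=\int V\alpha
  &=\int\rho\,\alpha+\int (V\alpha)\,\psi \\
  &=\int\hat\rho\left(\hat\alpha+\frac{\widehat{V\alpha}}{p^2}\right)\ud p
   =\frac12\int\hat\rho\,\Delta\left(\frac1E-\frac1{p^2}\right)\ud p .
\end{align*}
Division by $\frac12(2\pi)^3\hat\rho(0)\delta$ yields \eqref{eq.identity} with
\[
  g(p)=\frac{\hat\rho(p)}{\hat\rho(0)}\cdot\frac{\Delta(p)}{\delta}.
\]
Each factor differs from $1$ by at most $C\omega(|p|)$. For the first this follows from
\eqref{eq.flat}, as $\rho=V(1-\psi)$ and $\psi\in L^6$ does not depend on $\mu$. For the second it is
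Proposition~\ref{prop.delta}. Since $\omega$ is bounded, the product obeys a bound of the same form.
\end{proof}

\noindent
Now substitute $|p|=\sqrt\mu\,k$, and write $G(k)=g(p)$ and $\mathcal E(k)=E(p)/\mu$. Then
\eqref{eq.identity} becomes
\begin{equation}\label{eq.radial}
  -\frac{\pi}{2\sqrt\mu\,a}=\int_0^\infty G\left(\frac{k^2}{\mathcal E}-1\right)\ud k=I+J,
\end{equation}
where we have separated the singular part $I$ from the regular part $J$:
\[
  I=\int_0^{\sqrt2}G\,\frac{k}{\mathcal E}\ud k, \qquad
  J=\int_0^{\sqrt2}G\left(\frac{k^2-k}{\mathcal E}-1\right)\ud k
    +\int_{\sqrt2}^\infty G\left(\frac{k^2}{\mathcal E}-1\right)\ud k .
\]

\begin{prop}\label{prop.integral}
As $\mu\to0$ we have $I=\bigl(1+o(\sqrt\mu)\bigr)\arsinh(\mu/\delta)$ and $J\to\log4-2$.
\end{prop}

\begin{proof}
By Propositions~\ref{prop.delta} and~\ref{prop.identity} and by \eqref{eq.omega}, both
$\Delta/\delta$ and $g$ equal $1+o(\sqrt\mu)$ uniformly on $p^2\le2\mu$. The same is then true of the
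ratio of $\mathcal E(k)$ to $\sqrt{(k^2-1)^2+(\delta/\mu)^2}$, uniformly on $k\le\sqrt2$. The
integrand of $I$ is positive, so
\[
  I=\bigl(1+o(\sqrt\mu)\bigr)\int_0^{\sqrt2}\frac{k\ud k}{\sqrt{(k^2-1)^2+(\delta/\mu)^2}}
   =\bigl(1+o(\sqrt\mu)\bigr)\arsinh\frac\mu\delta .
\]

As for $J$, the function $G$ is uniformly bounded and tends to $1$ pointwise. Moreover, the bound
$|\Delta|\le C\mu^{3/2}$ gives
\[
  |k^2-1|\le\mathcal E(k)\le|k^2-1|+C\sqrt\mu .
\]
Thus the first integrand in $J$ is bounded in modulus by $C$, and the second by $C/(k^2-1)$. By
dominated convergence,
\begin{align*}
  \lim_{\mu\to0}J
  &=\int_0^1\left(\frac1{k+1}-2\right)\ud k-\int_1^{\sqrt2}\frac{\ud k}{k+1}
     +\int_{\sqrt2}^\infty\frac{\ud k}{k^2-1}\\
  &=(\log2-2)-\log\frac{1+\sqrt2}{2}+\log\bigl(1+\sqrt2\bigr)=\log4-2 . \qedhere
\end{align*}
\end{proof}

\noindent
We insert this into \eqref{eq.radial} and solve for $\arsinh(\mu/\delta)$. The left-hand side of
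\eqref{eq.radial} is of order $\mu^{-1/2}$, so the relative error $o(\sqrt\mu)$ becomes an additive
error $o(1)$, and
\[
  \arsinh\frac\mu\delta=-\frac{\pi}{2\sqrt\mu\,a}+2-\log4+o(1).
\]
Since $\delta/\mu\to0$, we have $\arsinh(\mu/\delta)=\log(2\mu/\delta)+o(1)$. Consequently
\begin{equation}\label{eq.final}
  \lim_{\mu\to0}\left(\log\frac\mu\delta+\frac{\pi}{2\sqrt\mu\,a}\right)=2-\log8 .
\end{equation}
Finally, on $p^2\le2\mu$ we have $E\ge\Delta=(1+o(1))\delta$ uniformly, with $E=\Delta$ at $p^2=\mu$.
On $p^2>2\mu$ we have $E\ge\mu\ge\delta$. Hence $\Xi=(1+o(1))\delta$, and \eqref{eq.final} is the
assertion of Theorem~\ref{thm.main}. \qed

\end{document}
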